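# A short proof of the endpoint Strichartz estimates for charge transfer models

Claude

*Autonomous unpublished manuscript*

**Abstract.** We give a short proof of the theorem of Deng, Soffer and Yao on Strichartz estimates, including the double endpoint, for Schrödinger equations with several moving potentials in dimension $n\ge3$. The inputs are the free Strichartz estimates and classical spectral theory for one stationary potential. Neither pointwise decay of a perturbed flow nor asymptotic completeness is used. The proof works for all measurable potentials of size $O(\langle x\rangle^{-2-\varepsilon})$. It also gives the matrix theorem, without the growth and stability assumptions.

## 1. The theorem

Let $n\ge3$ and $H_0=-\frac12\Delta$, and let $v_1,\dots,v_m\in\mathbb R^n$ be distinct. Let $V_1,\dots,V_m$ be real measurable functions with
$$|V_j(x)|\le C\langle x\rangle^{-\beta},\qquad \beta>2 .$$
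Assume that zero is neither an eigenvalue nor a resonance of $H_j=H_0+V_j$. That is, $H_j\phi=0$ has no nonzero distributional solution with $\langle x\rangle^{-\sigma}\phi\in L^2$ for all $\sigma>\frac12$. Let $P_j$ be the orthogonal projection onto the span of the eigenfunctions of $H_j$.

The Galilei transformations
$$G_j(t)f(x)=e^{i(v_j\cdot x-|v_j|^2t/2)}f(x-v_jt)$$
commute with $i\partial_t-H_0$ and are isometries of every $L^q$. Put
$$\mathcal V_j(t)=G_j(t)V_jG_j(t)^{-1}=V_j(x-v_jt),\qquad \Pi_j(t)=G_j(t)P_jG_j(t)^{-1},\qquad \mathcal V=\sum_j\mathcal V_j .$$
The charge transfer equation is
$$i\partial_t\psi=(H_0+\mathcal V(t))\psi+F,\qquad \psi(0)=\psi_0. \tag{1}$$
Let $U(t,s)$ be its unitary propagator. The space of scattering states at time $s$ is
$$\mathscr A(s)=\{f\in L^2:\ \|\Pi_j(t)U(t,s)f\|_2\to0\text{ as }t\to+\infty,\text{ for every }j\},$$
and $P_c(s)$ is the orthogonal projection onto it. Since $\mathscr A$ is defined at $+\infty$, the estimates concern $t\ge0$, as do the proofs in [DSY, Ch]. A pair $(p,q)$ is *admissible* if $2\le p\le\infty$ and $\frac2p+\frac nq=\frac n2$.

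**Theorem 1.** *For all admissible $(p,q)$ and $(\tilde p,\tilde q)$, the solution of (1) satisfies*
$$\|P_c(t)\psi(t)\|_{L^p_tL^q_x}\le C\big(\|\psi_0\|_2+\|F\|_{L^{\tilde p'}_tL^{\tilde q'}_x}\big).$$
*In particular, $\|U(t,0)\psi_0\|_{L^p_tL^q_x}\le C\|\psi_0\|_2$ for $\psi_0\in\mathscr A(0)$.*

### Previous results

For smooth, exponentially localized potentials, this is Theorems 1.1 and 1.2 of Deng, Soffer and Yao [DSY]. Their proof has three substantial ingredients:

- the pointwise dispersive estimate for the full charge transfer flow, due to Rodnianski, Schlag and Soffer [RSS] and Cai [Cai];
- asymptotic completeness, due to Yajima [Ya] and Graf [Gr];
- weighted Sobolev estimates for the channel wave operators.

Chen [Ch] independently proved the homogeneous estimate, written out for $n=3$. He runs a bootstrap, modelled on [RSS] and on Cuccagna and Maeda [CM], for a pointwise and an integrated weighted decay estimate. The papers [CM] treat related matrix models with a smaller class of source terms. Chen and Jendrej [CJ] prove an analogue for the Klein–Gordon equation.

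### What is new

The proof in Sections 3 and 4 uses none of the three ingredients above. It has no spatial channel decomposition, frequency decomposition or commutator estimate. Two observations replace them.

1. The interaction between two centres tends to zero in operator norm, because a compact operator turns strong convergence into norm convergence. This involves only the free flow.
2. A travelling bound state differs from an exact solution by a function in the Strichartz space. This is enough to control $P_c(t)$ on source terms.

The proof also gives more. Smoothness is not needed, exponential decay is relaxed to $\beta>2$, and asymptotic completeness becomes a corollary. Section 5 proves the matrix theorems of [DSY] with two hypotheses removed.

Several ideas are borrowed. Multiple-scattering decompositions go back to Faddeev; for this model compare [Ya, Ha]. The separation of short and long time lags appears in [RSS, CM, Ch]. Deducing Strichartz estimates from local decay is the method of [RoS]. An inequality of the form of Proposition 3 appears in [CJ] for Klein–Gordon. The exact solutions in Section 4 are built by Cook's method.

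## 2. Standard facts

Let $r=\frac{2n}{n-2}$ and
$$X=L^\infty_tL^2_x\cap L^2_tL^r_x,\qquad N=L^1_tL^2_x+L^2_tL^{r'}_x .$$
The time interval is $(0,\infty)$ unless indicated. By Hölder's inequality and duality, $X\subset L^pL^q$ and $L^{p'}L^{q'}\subset N$ for admissible $(p,q)$. So it suffices to prove
$$\|P_c\psi\|_X\le C(\|\psi_0\|_2+\|F\|_N). \tag{2}$$
All equations are understood in Duhamel form. Put
$$w=\langle x\rangle^{-\beta/2}\in L^n,\qquad w_j(t,x)=w(x-v_jt).$$
Then $|\mathcal V_j|\le Cw_j^2$, and multiplication by $w_j$ maps $L^r\to L^2\to L^{r'}$.

**(A) Free Strichartz estimates** [KT]. If $(i\partial_t-H_0)z=F$ on $I=(T,\tau)$, then
$$\|z\|_{X(I)}\le C(\|z(T)\|_2+\|F\|_{N(I)}),$$
with $C$ independent of $I$.

Since $\mathcal V$ is bounded, (1) has a unique solution in $C_tL^2_x$ for $F\in N$. Placing $\mathcal V\psi$ in $L^1L^2$ and using Gronwall's inequality gives
$$\|\psi\|_{X(0,T)}\le C_T(\|\psi_0\|_2+\|F\|_N),\qquad T<\infty. \tag{3}$$

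**(B) One stationary potential.** The projection $P_j$ has finite rank, the eigenvalues of $H_j$ are negative, and its eigenfunctions are bounded by $Ce^{-c|x|}$ [ReS, Ch. XIII]. The limiting absorption principle states that
$$\sup_{\operatorname{Im}\zeta>0}\|w(H_j-\zeta)^{-1}(1-P_j)w\|_{2\to2}<\infty. \tag{4}$$
This is classical; see [Ag, JK] and, for this decay rate, [EGS, Theorem 1.2]. The appendix recalls the proof in a form that also covers matrices.

We use (4) in Kato's time-dependent form [Ka]. If $(i\partial_t-H_0-\mathcal V_j)y=w_jg$ on $I=(T,\tau)$ and $y(T)=0$, then
$$\|w_j(1-\Pi_j)y\|_{L^2(I\times\mathbb R^n)}\le C\|g\|_{L^2(I\times\mathbb R^n)}. \tag{5}$$
To see this, conjugate by $G_j$ to make $v_j=0$, translate $T$ to $0$, and extend $g$ by zero. With $\hat g(\zeta)=\int_0^\infty e^{i\zeta t}g(t)\,dt$, the transform of $w(1-P_j)y$ is $-w(H_j-\zeta)^{-1}(1-P_j)w\hat g(\zeta)$ for large $\operatorname{Im}\zeta$. By (4), this function lies in the Hardy space of the upper half-plane, with norm at most $C\|g\|_{L^2}$. The Paley–Wiener theorem gives (5).

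## 3. The centres decouple

Let $R_Tg(t)=\int_T^te^{-i(t-s)H_0}g(s)\,ds$.

**Lemma 2.** *For $j\ne k$, the norm of $w_jR_Tw_k$ on $L^2((T,\infty)\times\mathbb R^n)$ tends to zero as $T\to\infty$.*

*Proof.* By (A) and Hölder's inequality, $\|aR_Tb\|\le C\|a\|_{L^\infty L^n}\|b\|_{L^\infty L^n}$ for all multipliers $a,b$, uniformly in $T$. By approximation in $L^n$, we may therefore replace $w$ by a real, bounded, compactly supported function $a$. After conjugation by $G_j$, the operator is
$$g\mapsto\int_T^t a\,e^{-i(t-s)H_0}a_s\,g(s)\,ds,\qquad a_s=a(\cdot-vs),\quad v=v_k-v_j\ne0 .$$
The kernel of $e^{-itH_0}$ has modulus $(2\pi|t|)^{-n/2}$, so $\|ae^{-i(t-s)H_0}a_s\|_{2\to2}\le C|t-s|^{-n/2}$. By Young's inequality, the part of the integral with $t-s>M$ has norm at most $CM^{1-n/2}$.

For the remaining part, define
$$A:L^2(\mathbb R^n)\to L^2((0,M)\times\mathbb R^n),\qquad Af(t)=ae^{-itH_0}f .$$
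This operator is compact. Indeed,
$$AA^*g(t)=\int_0^Mae^{-i(t-s)H_0}a\,g(s)\,ds.$$
The part with $|t-s|>\delta$ has a bounded, compactly supported space-time kernel, so it is Hilbert–Schmidt. The part with $|t-s|\le\delta$ has norm at most $2\delta\|a\|_\infty^2$. Hence $AA^*$ is compact, and so is $A$.

Multiplication by $a_s$ tends strongly to zero as $s\to\infty$. By compactness, $\|Aa_s\|=\|a_sA^*\|\to0$. Cauchy–Schwarz and Fubini give
$$\int_T^\infty\Big\|\int_{\max(T,t-M)}^tae^{-i(t-s)H_0}a_sg(s)\,ds\Big\|_2^2dt
\le M\int_T^\infty\|Aa_sg(s)\|^2ds
\le M\sup_{s\ge T}\|Aa_s\|^2\,\|g\|^2_{L^2L^2}.$$
Let $T\to\infty$, and then $M\to\infty$. ∎

**Proposition 3.** *Every solution $u$ of (1) with $F\in N$ satisfies, with $C$ independent of $\tau<\infty$,*
$$\|u\|_{X(0,\tau)}\le C\Big(\|u(0)\|_2+\|F\|_N+\sum_j\|\Pi_ju\|_{L^2((0,\tau)\times\mathbb R^n)}\Big).$$

*Proof.* Let $I=(T,\tau)$, and write $\|\cdot\|$ for the norm of $L^2(I\times\mathbb R^n)$. Put
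$$D=\|u(T)\|_2+\|F\|_N,\qquad L=\sum_j\|w_ju\|<\infty .$$
Define $z_j$, the wave arriving at the $j$-th centre, by
$$(i\partial_t-H_0)z_j=F+\sum_{k\ne j}\mathcal V_ku,\qquad z_j(T)=u(T).$$
By (A) and Lemma 2,
$$\|w_jz_j\|\le CD+\varepsilon(T)L,$$
where $\varepsilon(T)$ is independent of $u$ and $\tau$ and tends to zero as $T\to\infty$.

The difference $y_j=u-z_j$ solves $(i\partial_t-H_0-\mathcal V_j)y_j=\mathcal V_jz_j$ with $y_j(T)=0$. So (5) gives $\|w_j(1-\Pi_j)y_j\|\le C\|w_jz_j\|$. Also $\|w_j(1-\Pi_j)z_j\|\le C\|w_jz_j\|$, because the decay of the eigenfunctions makes $wP_jw^{-1}$ bounded on $L^2$. Writing $u=\Pi_ju+(1-\Pi_j)(y_j+z_j)$ and summing over $j$, we obtain
$$L\le CD+C\varepsilon(T)L+\sum_j\|\Pi_ju\| .$$
Fix $T$ with $C\varepsilon(T)\le\frac12$, and absorb the middle term. Since $\|\mathcal Vu\|_{N(I)}\le CL$, (A) gives
$$\|u\|_{X(I)}\le C(D+L)\le C\Big(D+\sum_j\|\Pi_ju\|\Big).$$
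Estimate (3) controls $u(T)$ and the interval $(0,T)$. It also covers the case $\tau\le T$. ∎

## 4. The projection, and the end of the proof

Choose an orthonormal basis of each $\operatorname{Ran}P_j$. List all these functions as $\varphi_\alpha$, and let $j(\alpha)$ be the centre to which $\varphi_\alpha$ belongs. With $j=j(\alpha)$, define the travelling bound state and its error by
$$\phi_\alpha(t)=G_j(t)e^{-itH_j}\varphi_\alpha,\qquad e_\alpha=\sum_{k\ne j}\mathcal V_k\phi_\alpha .$$
Thus $(i\partial_t-H_0-\mathcal V)\phi_\alpha=-e_\alpha$. We have $|\phi_\alpha|\le Ce^{-c|x-v_jt|}$, and $\langle t\rangle\le C\langle x-v_jt\rangle\langle x-v_kt\rangle$ for $k\ne j$. Hence $\|e_\alpha(t)\|_2\le C\langle t\rangle^{-\beta}$. Put
$$\rho_\alpha(t)=i\int_t^\infty U(t,s)e_\alpha(s)\,ds,\qquad \Phi_\alpha=\phi_\alpha+\rho_\alpha. \tag{6}$$
Then $\Phi_\alpha$ solves (1) with $F=0$, and
$$\|\rho_\alpha(t)\|_2\le C\langle t\rangle^{1-\beta},\qquad \rho_\alpha\in X. \tag{7}$$
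The first claim follows from unitarity. The second follows from (A), since $\beta>2$ gives
$$(i\partial_t-H_0)\rho_\alpha=\mathcal V\rho_\alpha+e_\alpha\in L^1L^2 .$$

**Lemma 4.**

(i) $P_c(t)U(t,s)=U(t,s)P_c(s)$.

(ii) $\|\Pi_j(t)f\|_2\le C\langle t\rangle^{1-\beta}\|f\|_2$ *for* $f\in\mathscr A(t)$.

(iii) *The map $F\mapsto P_cF$ is bounded on $N$.*

*Proof.* The products $\langle\Phi_\alpha(t),\Phi_{\alpha'}(t)\rangle$ are constant in time. They tend to $\delta_{\alpha\alpha'}$, by (7) and because different centres move apart. So the $\Phi_\alpha(t)$ are orthonormal. For $f\in L^2$,
$$\langle U(t,s)f,\phi_\alpha(t)\rangle=\langle f,\Phi_\alpha(s)\rangle-\langle U(t,s)f,\rho_\alpha(t)\rangle\longrightarrow\langle f,\Phi_\alpha(s)\rangle\quad(t\to\infty). \tag{8}$$
Hence $\mathscr A(s)$ is the orthogonal complement of the $\Phi_\alpha(s)$, and
$$P_c(s)=1-\sum_\alpha\langle\cdot,\Phi_\alpha(s)\rangle\Phi_\alpha(s).$$
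This gives (i). For $f\in\mathscr A(t)$ we have $\langle f,\phi_\alpha(t)\rangle=-\langle f,\rho_\alpha(t)\rangle$, which gives (ii).

For (iii), $P_c$ is a contraction on $L^1L^2$. For $F\in L^2L^{r'}$, write
$$(1-P_c)F=\sum_j\Pi_jF+\sum_\alpha\Big(\langle F,\phi_\alpha\rangle\rho_\alpha+\langle F,\rho_\alpha\rangle\Phi_\alpha\Big). \tag{9}$$
The first sum is bounded in $L^2L^{r'}$, since $P_j$ is bounded on $L^{r'}$. The second has $L^1L^2$ norm at most
$$C\|F\|_{L^2L^{r'}}\sum_\alpha\big(\|\rho_\alpha\|_{L^2L^2}+\|\rho_\alpha\|_{L^2L^r}\big),$$
and the sum is finite by (7). ∎

**Proof of Theorem 1.** By density and (3), it suffices to prove (2) for $F\in L^1L^2$. By Duhamel's formula and Lemma 4(i), $u=P_c\psi$ solves (1) with data $P_c(0)\psi_0$ and source $P_cF$. Proposition 3 and Lemma 4(ii),(iii) give
$$\|u\|_{X(0,\tau)}^2\le C(\|\psi_0\|_2+\|F\|_N)^2+C\int_0^\tau\langle t\rangle^{2-2\beta}\|u(t)\|_2^2\,dt .$$
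The left side dominates $\|u(\tau)\|_2^2$, and $\langle t\rangle^{2-2\beta}$ is integrable. Gronwall's inequality gives (2). ∎

**Corollary (asymptotic completeness).** *For every $\psi_0\in L^2$ there is $\psi_+\in L^2$ such that*
$$U(t,0)\psi_0=e^{-itH_0}\psi_++\sum_\alpha\langle\psi_0,\Phi_\alpha(0)\rangle\phi_\alpha(t)+o_{L^2}(1)\qquad(t\to\infty).$$

*Proof.* The function $u=P_cU(\cdot,0)\psi_0$ lies in $L^2L^r$, so $\mathcal Vu\in L^2L^{r'}$. By (A), $e^{itH_0}u(t)$ is Cauchy in $L^2$. Now use the formula for $P_c$ and (7). ∎

## 5. The matrix model

Functions now take values in $\mathbb C^2$. Let $\sigma_3=\operatorname{diag}(1,-1)$, $\mu_j>0$, $\gamma_j\in\mathbb R$, and
$$H_j=\sigma_3(H_0+\mu_j)+V_j,\qquad V_j=\begin{pmatrix}Y_j&-W_j\\ W_j&-Y_j\end{pmatrix},$$
where $Y_j,W_j$ are real and bounded by $Ce^{-c|x|}$. We make the following assumptions, all of which are part of admissibility in [RSS, DSY].

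- The spectrum of $H_j$ is real. There are finitely many eigenvalues, all in $(-\mu_j,\mu_j)$.
- The points $\pm\mu_j$ are not resonances.
- The generalized eigenspaces are finite dimensional, with Jordan blocks of size at most two. Their elements decay exponentially.

Let $P_j$ be the Riesz projection for all the eigenvalues, and put
$$G_j(t)f(x)=e^{i\sigma_3(v_j\cdot x-|v_j|^2t/2+\mu_jt+\gamma_j/2)}f(x-v_jt).$$
As before, set $\mathcal V_j=G_jV_jG_j^{-1}$ and $\Pi_j=G_jP_jG_j^{-1}$. Then
$$(i\partial_t-\sigma_3H_0-\mathcal V_j)G_j=G_j(i\partial_t-H_j).$$
The matrix charge transfer model is (1) with $\sigma_3H_0$ in place of $H_0$. Define $U$, $\mathscr A$, $\phi_\alpha$ and $e_\alpha$ as before, with the basis $\varphi_\alpha$ chosen below.

**Theorem 5.** *The limits $\Phi_\alpha(s)=\lim_{t\to\infty}U(s,t)\phi_\alpha(t)$ exist and span a complement of $\mathscr A(s)$. If $P_c(s)$ is the projection onto $\mathscr A(s)$ along this complement, then the estimates of Theorem 1 hold.*

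This is the matrix result of [DSY, Section 3]. That paper also assumes that $\sup_t\|e^{itH_j}(1-P_j)\|<\infty$ and that $\|U(t,0)\|$ grows at most polynomially.

*Proof.* Take $\beta=4$ in the weight $w$. Fact (A) and Lemma 2 apply to each component, after complex conjugation for the second. The appendix proves (4), and (5) follows as before. The proof of Proposition 3 did not use self-adjointness, so the proposition holds. It remains to recover Lemma 4. Below, $c>0$ may decrease from line to line.

*The conserved form.* Since $\sigma_3V_j$ and $\sigma_3\mathcal V$ are Hermitian, the form $[f,g]=\langle\sigma_3f,g\rangle$ is preserved by $U$, $G_j$ and $e^{-itH_j}$. Also $P_j^*=\sigma_3P_j\sigma_3$, so the form is nondegenerate on $\operatorname{Ran}P_j$. Choose the basis of this space so that $[\varphi_\alpha,\varphi_{\alpha'}]=\epsilon_\alpha\delta_{\alpha\alpha'}$, with $\epsilon_\alpha=\pm1$. Then
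$$\Pi_j=\sum_{j(\alpha)=j}\epsilon_\alpha[\cdot,\phi_\alpha]\phi_\alpha,\qquad |\phi_\alpha|\le C\langle t\rangle e^{-c|x-v_jt|},\qquad\|e_\alpha(t)\|_2\le Ce^{-ct}.$$

*Polynomial growth.* Let $\psi(t)=U(t,0)\psi_0$, and put
$$M(t)=\|\psi_0\|_2+\int_0^te^{-cs}\|\psi(s)\|_2\,ds.$$
Since $|\frac d{dt}[\psi,\phi_\alpha]|=|[\psi,e_\alpha]|$, we have $|[\psi,\phi_\alpha]|\le CM$. Hence $\|\Pi_j\psi(t)\|_2\le C\langle t\rangle M(t)$, and Proposition 3 gives $\|\psi(t)\|_2\le C\langle t\rangle^{3/2}M(t)$. Therefore $M'\le Ce^{-ct}\langle t\rangle^{3/2}M$, so $M\le C\|\psi_0\|_2$. Using $U(0,s)=\sigma_3U(s,0)^*\sigma_3$, we conclude that
$$\|U(t,s)\|\le C\langle t\rangle^{3/2}\langle s\rangle^{3/2},\qquad t,s\ge0.$$

*The projection.* The integral (6) now converges, with $\|\rho_\alpha(t)\|_2\le Ce^{-ct}$. By (A), $(1+t)\rho_\alpha\in X$. The solutions $\Phi_\alpha=\phi_\alpha+\rho_\alpha$ are the limits in the statement, and $[\Phi_\alpha,\Phi_{\alpha'}]=\epsilon_\alpha\delta_{\alpha\alpha'}$. As in (8),
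$$\Pi_j(t)U(t,s)f=G_j(t)e^{-itH_j}h_j+o_{L^2}(1),\qquad h_j=\sum_{j(\alpha)=j}\epsilon_\alpha[f,\Phi_\alpha(s)]\varphi_\alpha .$$
On the finite-dimensional space $\operatorname{Ran}P_j$ the spectrum of $H_j$ is real, so $e^{-itH_j}h_j\to0$ only if $h_j=0$. Thus $f\in\mathscr A(s)$ exactly when all $[f,\Phi_\alpha(s)]$ vanish. So the $\Phi_\alpha(s)$ span a complement of $\mathscr A(s)$, and
$$P_c=1-\sum_\alpha\epsilon_\alpha[\cdot,\Phi_\alpha]\Phi_\alpha .$$
Lemma 4 follows as before, with $\epsilon_\alpha[\cdot,\cdot]$ in place of $\langle\cdot,\cdot\rangle$. In (ii) and in the second sum of (9), the functions $\phi_\alpha$ and $\Phi_\alpha$ contribute one extra factor $\langle t\rangle$. This is absorbed by the two bounds on $\rho_\alpha$ just proved. The proof of Theorem 1 now applies unchanged. ∎

## Appendix. The classical bound (4)

This is the standard Fredholm argument, included so that both cases are covered in every dimension $n\ge3$. Drop the index $j$ and write $H=B+V$, with $B=\sigma_3(H_0+\mu)$ and $V=wbw$, $b$ bounded. In the scalar case read $\sigma_3=1$ and $\mu=0$.

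Choose $\ell\in(2,n)$ with $w\in L^\ell$. The free dispersive estimate gives $\|we^{-itB}w\|\le C\langle t\rangle^{-n/\ell}$, which is integrable. For $t\ne0$ this operator is compact and norm continuous in $t$, as one sees by truncating $w$. Therefore
$$K(\zeta)=w(B-\zeta)^{-1}w=i\int_0^\infty e^{it\zeta}we^{-itB}w\,dt$$
extends to a continuous family of compact operators on $\operatorname{Im}\zeta\ge0$. It vanishes at infinity by the Riemann–Lebesgue lemma. The resolvent identity reads
$$(1+K(\zeta)b)\,w(H-\zeta)^{-1}w=K(\zeta).$$

We claim that $1+K(\zeta)b$ is invertible unless $\zeta$ is an eigenvalue of $H$. If it is not invertible, it has a null vector $g\ne0$. Then $\phi=w^{-1}g$ satisfies $\phi=-(B-\zeta-i0)^{-1}V\phi$, so $H\phi=\zeta\phi$ in distributions. There are three cases.

1. *$\zeta\notin\operatorname{spec}B$.* Then $\phi\in L^2$, so $\zeta$ is an eigenvalue.

2. *$\zeta>\mu$.* Put $h=\sigma_3V\phi\in wL^2$. The components of $\phi$ are
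$$\phi_1=-(H_0+\mu-\zeta-i0)^{-1}h_1,\qquad\phi_2=-(H_0+\mu+\zeta)^{-1}h_2,$$
the second being absent in the scalar case. Both $\langle\phi,h\rangle$ and $\langle\phi_2,h_2\rangle$ are real, hence so is $\langle\phi_1,h_1\rangle$. This says that the Fourier transform of $h_1$ has zero trace on the sphere $|\xi|^2/2=\zeta-\mu$. By Agmon's theorem [Ag, Theorem 3.2], if this trace vanishes and $\langle x\rangle^sh_1\in L^2$ with $s>\frac12$, then $\langle x\rangle^{s-1}\phi_1\in L^2$. Here $s=\beta/2>1$, so $\zeta$ is an embedded eigenvalue, which is excluded. The matrix case $\zeta<-\mu$ is symmetric.

3. *$\zeta=\pm\mu$.* Then $|\phi|\le C|x|^{2-n}*|V\phi|$. Since $V\phi\in L^{r'}$, the Hardy–Littlewood–Sobolev inequality gives $\phi\in L^r$. Since $V\in L^{\ell/2}\cap L^\infty$ and $\ell<n$, finitely many iterations give $\phi\in L^q$ for each $\frac n{n-2}<q\le r$. By Hölder's inequality, $\langle x\rangle^{-\sigma}\phi\in L^2$ for all $\sigma>\frac12$, which is excluded.

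This proves the claim. Hence $w(H-\zeta)^{-1}w$ is uniformly bounded in the upper half-plane outside small discs around the eigenvalues. So is $(H-\zeta)^{-1}P$. Inside the discs, $(H-\zeta)^{-1}(1-P)$ is analytic and bounded. This proves (4). ∎

## References

[Ag] S. Agmon, Spectral properties of Schrödinger operators and scattering theory, *Ann. Scuola Norm. Sup. Pisa* (4) 2 (1975), 151–218.

[Cai] K. Cai, Fine properties of charge transfer models, arXiv:math/0311048.

[Ch] G. Chen, Strichartz estimates for charge transfer models, arXiv:1507.07644.

[CJ] G. Chen and J. Jendrej, Strichartz estimates for Klein–Gordon equations with moving potentials, arXiv:2210.03462.

[CM] S. Cuccagna and M. Maeda, On weak interaction between a ground state and a non-trapping potential, *J. Differential Equations* 256 (2014), 1395–1466; On weak interaction between a ground state and a trapping potential, *Discrete Contin. Dyn. Syst.* 35 (2015), 3343–3376.

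[DSY] Q. Deng, A. Soffer and X. Yao, Endpoint Strichartz estimates for charge transfer Hamiltonians, arXiv:1507.03870.

[EGS] M. B. Erdoğan, M. Goldberg and W. Schlag, Strichartz and smoothing estimates for Schrödinger operators with almost critical magnetic potentials in three and higher dimensions, *Forum Math.* 21 (2009), 687–722.

[Gr] G. M. Graf, Phase space analysis of the charge transfer model, *Helv. Phys. Acta* 63 (1990), 107–138.

[Ha] G. A. Hagedorn, Asymptotic completeness for the impact parameter approximation to three particle scattering, *Ann. Inst. H. Poincaré A* 36 (1982), 19–40.

[JK] A. Jensen and T. Kato, Spectral properties of Schrödinger operators and time-decay of the wave functions, *Duke Math. J.* 46 (1979), 583–611.

[Ka] T. Kato, Wave operators and similarity for some non-selfadjoint operators, *Math. Ann.* 162 (1966), 258–279.

[KT] M. Keel and T. Tao, Endpoint Strichartz estimates, *Amer. J. Math.* 120 (1998), 955–980.

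[ReS] M. Reed and B. Simon, *Methods of Modern Mathematical Physics IV: Analysis of Operators*, Academic Press, 1978.

[RoS] I. Rodnianski and W. Schlag, Time decay for solutions of Schrödinger equations with rough and time-dependent potentials, *Invent. Math.* 155 (2004), 451–513.

[RSS] I. Rodnianski, W. Schlag and A. Soffer, Dispersive analysis of charge transfer models, *Comm. Pure Appl. Math.* 58 (2005), 149–216.

[Ya] K. Yajima, A multi-channel scattering theory for some time dependent Hamiltonians, charge transfer problem, *Comm. Math. Phys.* 75 (1980), 153–178.
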